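# Geodesic flows containing all links

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghrist found flows on $S^3$ whose periodic orbits represent every knot and link, and Etnyre and Ghrist found Reeb flows with this property. We show that geodesic flows can have it as well. Every closed oriented surface carries a Riemannian metric for which each link in the unit tangent bundle is isotopic to a union of periodic orbits, and this survives $C^2$-small perturbations. On the sphere the metric can be chosen $\delta$-pinched for any $\delta<1/4$. Hence a single analytic convex surface in $\mathbb R^3$ has closed geodesics of all link types. We build a template carrying all tangles, and place it in the geodesic flow by changing the curvature in a thin strip.

## 1. Introduction

### 1.1 Motivation

A closed geodesic on a Riemannian surface $\Sigma$, taken with its tangent directions, is a knot in the unit tangent bundle $UT\Sigma$. Each metric thus selects a collection of knots and links in this 3-manifold. We would like to know how large the collection can be.

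For general flows the answer is known. Birman and Williams [BW1, BW2] introduced branched surfaces called templates, which record the periodic orbits of a hyperbolic set. Ghrist [Gh] found templates in $S^3$ containing every link, and the question became which natural classes of flows allow this. Ghrist and Holmes [GH] gave an explicit differential equation. Etnyre and Ghrist [EG] gave Reeb flows, and with them steady Euler flows for a suitable metric on $S^3$.

Geodesic flows are the classical examples of Reeb flows, but the results about them point in the opposite direction. In negative curvature no periodic orbit is null-homotopic. Ghys [Gy] identified the periodic orbits for the modular surface with Lorenz knots, which are closed positive braids. Dehornoy [D] proved that any two periodic orbits for a hyperbolic sphere with three cone points link with the same sign. Florio and Hryniewicz [FH] proved the same for $\delta$-pinched spheres with $\delta>0.7225$. Here *$\delta$-pinched* means that the curvature satisfies $\min K\ge\delta\max K>0$.

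Two features set geodesic flows apart. A change of metric near a point affects the whole fiber over it, so the flow cannot be modified locally. Moreover, the linearized flow crosses the direction of the fiber in one sense only, whatever the curvature is. Our aim is to decide whether a geodesic flow can nevertheless contain all links. We know of no earlier example.

### 1.2 Description of results

Call a metric on $\Sigma$ *universal* if every oriented link in $UT\Sigma$ is isotopic to a finite union of periodic orbits of its geodesic flow. The link need not lie in a ball.

We prove that **every closed oriented surface has a nonempty $C^2$-open set of universal metrics** (Theorem 4.5).

On the sphere we can control the curvature. We prove that **for every $\delta<1/4$ there is a universal $\delta$-pinched metric on $S^2$**, arbitrarily $C^1$-close to the round one (Theorem 4.6). It follows that there is an analytic convex surface whose geodesic flow, lifted from $UTS^2=\mathbb RP^3$ to $S^3$, contains every link in $S^3$ (Corollary 4.7).

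The main tool is a *lens*: a thin strip across which the geodesics imitate a prescribed area-preserving isotopy. The price is that the beam of geodesics also turns many times, always in the same sense. We cancel these turns by the way the beam lies in $UT\Sigma$. On a general surface we let it follow a curve with many curls. On a pinched sphere we let it follow a long geodesic which oscillates slowly about the equator.

Several ideas are borrowed. Using the curvature along a geodesic to control the linearized flow is familiar, see [CP]. Lemma 2.1 is a relative of Turaev's approximation theorem [T]. Section 3.1 adapts to surfaces a result of Chmutov, Goryunov and Murakami on plane curves [CGM]. Our template is a relative version of Ghrist's construction, and the pairing of ears of opposite signs is his. Realizing a template by an area-preserving disc map is also a step in [EG].

**Remark.** The constant $1/4$ is the threshold above which Harris and Paternain [HP] proved the lifted flow to be dynamically convex. By [FH], a sphere with $\delta>0.7225$ has no split pair of orbits and is not universal. We do not treat the intermediate values of $\delta$.

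### Organization of the paper

Lenses are constructed in §2. In §3 we find the curves along which they will be placed. In §4 we construct the template and prove the two theorems.

## 2. Riemannian geometry

### 2.1 The geodesic flow in a strip

Surfaces are connected and oriented, and links are tame and oriented. We regard $UT\Sigma$ as the bundle of tangent directions, so that it does not depend on the metric. It is oriented by $\Sigma$ followed by the counterclockwise fiber. A turn around an oriented curve in $UT\Sigma$ is *clockwise* if it forms a left-handed screw. Adding such a turn lowers a framing by one.

An immersed curve $c$ has a *lift* $\vec c\subset UT\Sigma$, formed by its tangent directions. The direction of the fiber defines the *vertical framing* of $\vec c$.

Consider a metric $h(x,t)^2dt^2+dx^2$, with $(t,x)$ positively oriented. Its curvature is $-h_{xx}/h$. Let $y$ be the sine of the angle from $\partial_t$ to a tangent direction. The Euler–Lagrange equations of $\sqrt{\dot x^2+h^2}$ show that geodesics, parametrized by $t$, satisfy
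$$
\dot x=\frac{hy}{\sqrt{1-y^2}},\qquad \dot y=h_x\sqrt{1-y^2}.\tag{1}
$$
The coordinates $(t,x,y)$ are positively oriented. So a clockwise turn around the $t$-axis is a clockwise turn in the $(x,y)$-plane.

In Fermi coordinates along a unit speed geodesic, every metric has this form, with $h=1-\frac12K(t)x^2+O(x^3)$. Here $K(t)$ is the curvature along the geodesic.

### 2.2 Forced oscillators

Let $D$ be a closed disc centered at the origin of the $(q,p)$-plane. An *isotopy of $D$* will mean the flow $(\phi_s)_{0\le s\le1}$ of a smooth time-dependent Hamiltonian supported in the interior of $D$. Write
$$
\rho_\theta(q,p)=(q\cos\theta+p\sin\theta,\;-q\sin\theta+p\cos\theta)
$$
for the clockwise rotation.

**Lemma 2.1.** *Let $\phi$ be an isotopy of $D$ and let $\eta>0$. There is a smooth function $W(q,\theta,s)$, $2\pi$-periodic in $\theta$, such that for all large integers $n$ the solution maps $\Psi_\theta$ of*
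$$
\frac{dq}{d\theta}=p,\qquad \frac{dp}{d\theta}=-q-\frac1{2\pi n}W_q\Big(q,\theta,\frac{\theta}{2\pi n}\Big)\tag{2}
$$
*satisfy $\|\rho_{-2\pi ns}\circ\Psi_{2\pi ns}-\phi_s\|_{C^1(D)}<\eta$ for $0\le s\le1$.*

*Proof.* Approximate the Hamiltonian of $\phi$ in $C^2$, on a larger disc, by a polynomial $F(q,p,s)$ whose flow is within $\eta/2$ of $\phi$ in $C^1(D)$.

Put $z=q+ip$, so that $q\cos\theta+p\sin\theta=\frac12(ze^{-i\theta}+\bar ze^{i\theta})$. Then
$$
\frac1{2\pi}\int_0^{2\pi}(q\cos\theta+p\sin\theta)^{j+k}\,e^{i(j-k)\theta}\,d\theta=2^{-j-k}\binom{j+k}{j}z^j\bar z^k .
$$
Taking linear combinations and real parts, we find $W$ such that $F$ is the mean over $\theta$ of
$$
G(q,p,\theta,s)=W(q\cos\theta+p\sin\theta,\theta,s).
$$
The maps $\rho_{-2\pi ns}\circ\Psi_{2\pi ns}$ form the flow, in the time $s$, of the Hamiltonian $G(q,p,2\pi ns,s)$. By the periodic averaging theorem [SVM, Chapter 2], its solutions converge to those of $F$ as $n\to\infty$, uniformly on $D\times[0,1]$. Applying the same theorem to the system together with its variational equation gives convergence in $C^1$. ∎

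### 2.3 Lenses

Let $\gamma:[0,T]\to\Sigma$ be a unit speed geodesic of a metric $g$. We assume it is either an embedded segment or a primitive closed geodesic with transverse self-intersections. Given an integer $n>0$, put $\omega=2\pi n/T$. For small $\varepsilon$ define a tube $E_\varepsilon$ around $\vec\gamma$ by
$$
E_\varepsilon(z,s)=(t,x,y)=(Ts,\ \varepsilon q,\ \varepsilon\omega p),\qquad (q,p)=\rho_{2\pi ns}(z).
$$
For fixed $z\neq0$, the curve $s\mapsto E_\varepsilon(z,s)$ makes $n$ clockwise turns around $\vec\gamma$, relative to the vertical framing.

**Proposition 2.2.** *Given an isotopy $\phi$ of $D$ and $0<\eta<1$, there is $n_0$ such that the following holds for every $n\ge n_0$ and every $g,\gamma$ as above.*

*Let $I$ be an open interval containing the values of the curvature of $g$ and the interval $[(1-\eta)\omega^2,(1+\eta)\omega^2]$. There is a smooth function $U(q,t)$, compactly supported in $\mathbb R\times(0,T)$, such that for all small $\varepsilon$, replacing $h$ by*
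$$
h_\varepsilon(x,t)=h(x,t)-\varepsilon^2U(x/\varepsilon,t)
$$
*defines a metric $g_\varepsilon$ with curvature in $I$. The orbits of its geodesic flow starting on $E_\varepsilon(D\times\{0\})$ have the form $s\mapsto E_\varepsilon(\psi_s(z),s)$, where*
$$
\|\psi_s-\phi_s\|_{C^1(D)}<\eta\qquad(0\le s\le 1).
$$

Here $y$ is measured with $g_\varepsilon$. Note that $g_\varepsilon\to g$ in $C^1$.

*Proof.* Step 1: the potential. Apply Lemma 2.1 with $\eta/2$. Let $r$ be the radius of $D$ plus one, so that the solutions of (2) starting in $D$ stay in $|q|<r$. Choose $n_0$ so large that the lemma applies and $|W_{qq}|\le2\pi n_0\eta$ for $|q|\le r+1$. Put
$$
U^0=\tfrac12\big(\omega^2-K(t)\big)q^2+\frac{\omega^2}{2\pi n}W(q,\omega t,t/T).
$$
Then $K+U^0_{qq}\in I$ for $|q|\le r+1$. For $U=U^0$ and $\theta=\omega t$, the system
$$
\dot q=\omega p,\qquad \dot p=-\big(K(t)q+U_q\big)/\omega\tag{3}
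$$
is the system (2).

Step 2: cutting off. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-r,r]$ and supported in $[-r-1,r+1]$. Let $U^1$ agree with $U^0$ for $|q|\le r$ and satisfy $U^1_{qq}=\chi U^0_{qq}$. By convexity of $I$ we have $K+U^1_{qq}\in I$ everywhere.

The function $U^1$ is affine in $q$ on each side of $[-r-1,r+1]$. So $U^2=\chi(q/L)U^1$ has second derivative $O(1/L)$ wherever it differs from $U^1$. For large $L$ we therefore still have $K+U^2_{qq}\in I$.

Finally put $U=\zeta(t)U^2$. Here $\zeta$ takes values in $[0,1]$, vanishes near $0$, $T$ and the finitely many times of self-intersection, and equals $1$ outside a set of small measure. Again $K+U_{qq}\in I$. By Gronwall's inequality, if that measure is small enough, the solution maps of (3) change by less than $\eta/4$ in $C^1(D)$.

Step 3: rescaling. For small $\varepsilon$ the perturbation is supported in disjoint embedded rectangles. No other branch of the tube passes over them, since $\zeta$ vanishes near the self-intersections. In these rectangles the curvature of $g_\varepsilon$ is
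$$
\frac{-h_{xx}+U_{qq}}{h_\varepsilon}=K(t)+U_{qq}+O(\varepsilon),
$$
which lies in $I$. Substituting $x=\varepsilon q$ and $y=\varepsilon\omega p$ in (1) gives (3), up to an error which is $O(\varepsilon)$ in $C^1$ on compact sets. For small $\varepsilon$ this changes the solution maps by less than $\eta/4$. ∎

## 3. The unit tangent bundle

In §3.1 we show that being a lift is no restriction on the isotopy class of an arc. In §3.2 and §3.3 we find closed curves whose framings compensate for the $n$ turns of a lens, first in the plane and then on a pinched sphere.

### 3.1 Curls

Work in a chart, with the direction angle $\vartheta$ as fiber coordinate, and consider a straight segment of direction $0$. A *left curl* replaces a short piece of it by an arc with one transverse double point, along which $\vartheta$ increases strictly from $0$ to $2\pi$. Along the loop of the curl, $\vartheta$ changes by an amount in $(\pi,2\pi)$. A *right curl* is the mirror image.

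The lift of a curl is a graph over the fiber coordinate. Deforming its projection linearly to the straight piece is therefore an isotopy. So **the lift of a curl is isotopic to an arc over the straight segment which goes once around the fiber**. The isotopy fixes the ends and takes place over a small disc.

**Lemma 3.1.** *Let $S$ be a compact surface and $c_0$ a proper immersed arc with transverse double points. Let $a_1,\dots,a_k$ be disjoint proper arcs in $UTS\setminus\vec c_0$ which are lifts near their ends. Assume that all ends, including those of $\vec c_0$, lie over distinct points.*

*Then the $a_i$ can be isotoped, fixing their ends and avoiding $\vec c_0$, to lifts $\vec c_i$ such that $c_0\cup\dots\cup c_k$ has only transverse double points.*

*Proof.* By general position the projections are immersed with transverse double points. As long as the projections are fixed, a homotopy of the arcs is an isotopy provided the two points over each double point stay distinct.

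Over each double point, move these two points to the tangent directions of their branches. This is possible because the space of ordered pairs of distinct points of a circle is connected. If one point belongs to $\vec c_0$ we move only the other, using that a punctured circle is connected.

Between consecutive double points, an arc now differs from the lift of its projection by an integer number of turns around the fiber. Replace each turn by a curl. ∎

### 3.2 Unknots with large framing

**Lemma 3.2.** *For every odd $n>0$ there is a closed plane curve $c$ with transverse double points such that $\vec c$ bounds an embedded disc in $UT\mathbb R^2$, and the framing given by the disc makes $n$ clockwise turns relative to the vertical framing.*

*Proof.* Start with a lemniscate, whose tangent direction ranges over an interval of length $3\pi/2$. Its lift lies in the product of $\mathbb R^2$ with an interval and has a diagram with one crossing, so it bounds a disc. Insert $(n-1)/2$ pairs of adjacent opposite curls, and call the result $c$. By §3.1 the isotopy class of the lift has not changed.

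Lift $\vec c$ and its disc to the cover $\mathbb R^2\times\mathbb R$. There the vertical framing exceeds the disc framing by the writhe of the diagram $c$, with heights given by $\vartheta$. The sign of a crossing is that of $\sin(\vartheta_{\rm under}-\vartheta_{\rm over})$. At each of the $n$ crossings we have $\vartheta_{\rm over}-\vartheta_{\rm under}\in(\pi,2\pi)$. So the writhe is $n$. ∎

### 3.3 Cores of the lens space $UTS^2$

Write the round metric as $\cos^2x\,dt^2+dx^2$, and let $N$ be a tubular neighborhood of the lifted equator $\{x=y=0\}$. Denote by $(a,b)$ the class on $\partial N$ which goes $a$ times along the equator and $b$ times clockwise in the $(x,y)$-plane.

The rotations about the poles and the round geodesic flow generate an action of a 2-torus on $UTS^2$. Their orbits have classes $(1,0)$ and $(1,1)$. The only singular orbits of the action are the two lifts of the equator. The two flows agree on one of them and are opposite on the other. Hence the complement of $N$ is a solid torus $N'$, and the meridians of $N$ and $N'$ are
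$$
\mu=(0,1),\qquad \mu'=(2,1).
$$
This description is topological, so we may use it for other metrics.

**Lemma 3.3.** *Let $I\subset(0,\infty)$ be an open interval containing $[1/4,1]$, and let $\eta>0$. There is a metric on $S^2$ with curvature in $I$, arbitrarily $C^1$-close to the round one, which has for every large odd $n$ a primitive closed geodesic $\gamma$ with the following properties.*

1. *Its self-intersections are transverse, and its length $T$ satisfies $|2\pi n/T-1|<\eta$.*
2. *The exterior of $\vec\gamma$ is a solid torus. Its meridian goes twice along $\vec\gamma$, making $2n-1$ clockwise turns relative to the vertical framing.*

*Proof.* Step 1: the metric. Fix $\kappa\in I$ with $\kappa<1/4$. Cutting off $\frac12(\kappa-1)q^2$ as in Step 2 of Proposition 2.2, we obtain an even, compactly supported function $U(q)$ with
$$
U(0)=0,\qquad 1+U''(0)=\kappa,\qquad 1+U''\in I.
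$$
Take $h(x)=\cos x-\varepsilon^2U(x/\varepsilon)$. For small $\varepsilon$ the curvature lies in $I$. The system (1) is autonomous, and its solutions near the origin run clockwise along the closed level curves of $h\sqrt{1-y^2}$.

Step 2: the geodesic. The period of the oscillator $\ddot q=-q-U'(q)$ tends to $2\pi$ as the amplitude grows, because $U'$ is bounded. Fix an amplitude $q_*$ whose period is less than $4\pi$. For small $\varepsilon$, the solution of (1) with amplitude $\varepsilon q_*$ also has period less than $4\pi$. As the amplitude tends to zero, the period tends to $2\pi/\sqrt\kappa>4\pi$.

By continuity, for every large $m$ some amplitude less than $\varepsilon q_*$ has period $2\pi(2m+1)/m$. Put $n=2m+1$. The corresponding geodesic $\gamma$ closes up after $n$ revolutions. Its lift is a curve of class $\lambda=(n,m)$ on an invariant torus, which we take as $\partial N$.

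Along $\gamma$ the length element is $(1+O(\varepsilon^2))\,dt$, uniformly in $m$. Since $t$ increases along $\gamma$, two distinct branches cannot be tangent. This proves (1).

Step 3: the framing. Since $\det(\lambda,\mu')=n-2m=1$, the curve $\lambda$ is a longitude of $N'$. So an isotopy takes a tubular neighborhood of $\vec\gamma$ to $N'$, and takes the framing given by the invariant torus to $\lambda$. The exterior becomes $N$, whose meridian is
$$
-\mu=2\lambda-n\mu'.
$$

For $N$, a longitude followed by the clockwise meridian has determinant $+1$. For $N'$, which lies on the other side of the torus, it has determinant $-1$. Hence $-\mu'$ is the clockwise meridian of $\vec\gamma$. Thus the meridian of the exterior goes twice along $\vec\gamma$ with $n$ clockwise turns relative to the torus framing.

Along $\vec\gamma$, the tangent to the level curve in the $(x,y)$-plane makes $m$ clockwise turns relative to $\partial_y$. So the total relative to the vertical framing is $n+2m=2n-1$. ∎

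## 4. Templates

### 4.1 Templates and their periodic orbits

We use the following form of the definition in [BW2].

**Definition.** A *template* is a branched surface in a 3-manifold, made of finitely many *branch lines* and *ribbons*. Each branch line is a copy of $[0,1]$ containing disjoint proper subintervals, called its exits. Each exit begins a ribbon, which ends on the whole of a branch line. The ribbons ending on one branch line are stacked in some order. A semiflow runs along the ribbons, taking each exit onto the next branch line by an increasing affine map.

The periodic orbits correspond to the primitive cyclic sequences of consecutive ribbons. Their points on a branch line are ordered lexicographically: two points compare as do the first different exits they take. A template *carries* a link if the link is isotopic to a finite union of its periodic orbits.

### 4.2 Constructing a template for all tangles

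We draw diagrams with the flow going upward, and read braid words in the direction of the flow. In the generator $\sigma_i$ the left strand passes in front. The half twist on the first $i$ strands is denoted $\Delta_i$. A *positive permutation braid* is a positive braid in which any two strands cross at most once, and a *negative permutation braid* is the inverse of one. There is exactly one of each kind for every permutation.

An *ear* is a branch line with exits $[0,\frac13]$ and $[\frac23,1]$. A main ribbon arrives from below and continues upward from the right exit. The ribbon from the left exit makes a flat loop to the left and returns to the same branch line. We speak of a *front ear* or a *back ear* according as the loop arrives in front of the main ribbon or behind it.

Orbits which make more loops enter further to the left. The next computation is of the kind used for Lorenz links in [BW1] and [BK].

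**Lemma 4.1.** *For each $N$ there is a pure braid $\tau$ on $N$ strands with the following property. Suppose that $N$ disjoint orbit segments cross an ear, and that the $i$-th from the left makes $N-i$ loops. At a front ear they form the braid $\tau\beta$, with $\beta$ a positive permutation braid. At a back ear they form $\tau^{-1}\beta$, with $\beta$ a negative permutation braid.*

*Proof.* Consider a front ear. Bend the incoming ribbon so that it meets the plane of the diagram perpendicularly from behind. From their $N$ entry points on, the segments are disjoint arcs in that plane. Slide the entry points along these arcs to the right exit, dragging the incoming strands with them. This shows that the tangle is the braid traced by the moving points. When the ribbon is straightened again, the side of the branch line from which the loop arrives becomes the front.

We move the points in stages $i=1,\dots,N-1$. At stage $i$, the points $1,\dots,i$ lie in the interval $3^{i-N}[\frac23,1]$, and the others wait further to the right. These $i$ points go once around the loop together. This contributes $\Delta_i^{2e}$, with a sign $e$ independent of $i$. They then land in the interval containing the point $i+1$. This contributes a braid $s_i$ on $i+1$ strands, in which some of them pass in front of that point.

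The factor $\Delta_i^{2e}$ commutes with all earlier factors, since those involve only the first $i$ strands. So the braid is
$$
\tau\,s_1\cdots s_{N-1},\qquad \tau=\prod_{i<N}\Delta_i^{2e},
$$
and $s_1\cdots s_{N-1}$ is a positive permutation braid.

A back ear is the mirror image. The mirror image of $\tau$ is $\tau^{-1}$, because the full twists in it commute. ∎

For $k\ge0$ we define a template $\mathcal U_k$. Inside a box, it consists from bottom to top of:

- a branch line with one exit, on which ribbons numbered $0,\dots,k$ arrive in this order from left to right;
- four pairs of ears in series, the first three of type (front, back) and the last of type (back, front);
- a branch line with $k+1$ exits, beginning the ribbons $0,\dots,k$ from left to right.

Ribbon $0$ returns inside the box by a flat loop to the left of everything else. Ribbons $1,\dots,k$ leave through the top of the box and come back through the bottom. Their routes outside the box will be chosen later.

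**Proposition 4.2.** *Let $n_1,\dots,n_k\ge0$. Take any oriented tangle in the box with $n_j$ incoming ends on ribbon $j$ at the bottom and $n_j$ outgoing ends on ribbon $j$ at the top. Some finite union of periodic orbits of $\mathcal U_k$ has $n_j$ strands on ribbon $j$ and meets the box in this tangle, up to isotopy.*

*Proof.* By a *partial closure* of a braid we mean the tangle obtained by closing some of its leftmost strands on the left.

Step 1: reduction to four factors. By Alexander's theorem for tangles, our tangle is a partial closure of a braid $b=b_1\cdots b_L$ on $d$ strands, where each $b_j$ is some $\sigma_i^{\pm1}$.

Take $L+1$ blocks of $d$ strands. Let $\beta_4$ be the positive permutation braid obtained from $\sigma_1\cdots\sigma_L$ by replacing each strand with a block. Closing the first $L$ strands of $\sigma_1\cdots\sigma_L$ gives an unknotted arc with $L$ positive kinks, which visits the positions $L+1,L,\dots,1$ in this order. Each kink gives the block a full twist $\Delta_d^2$.

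Insert $b_j\Delta_d^{-2}$ before $\beta_4$ in block $L+1-j$, for $j=1,\dots,L$. Closing the first $L$ blocks now gives $b$. Each inserted braid is a product of three negative permutation braids, namely
$$
\sigma_i^{-1}\cdot\Delta_d^{-1}\cdot\Delta_d^{-1}\qquad\text{or}\qquad 1\cdot(\sigma_i\Delta_d^{-1})\cdot\Delta_d^{-1}.
$$
So the tangle is a partial closure of $\beta_1\beta_2\beta_3\beta_4$, where $\beta_1,\beta_2,\beta_3$ are negative permutation braids. Let $n_0$ be the number of strands which are closed, and put $N=n_0+\dots+n_k$.

Step 2: the orbits. Let $r:\{1,\dots,N\}\to\{0,\dots,k\}$ be the nondecreasing function taking the value $j$ exactly $n_j$ times. For the strand starting at position $i=i_0$, let $i_l$ be its position after $\beta_l$. Define an itinerary $S_i$ as follows. It makes $N-i_{l-1}$ loops at both ears of the $l$-th pair, for $l=1,\dots,4$, and then takes ribbon $r(i_4)$.

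Let $S_i$ be followed by $S_{i_4}$. The resulting cyclic itineraries are primitive and distinct, because the number of loops at the first ear determines $i$. They define a finite union of periodic orbits.

By the lexicographic rule, the segments are ordered by $i_{l-1}$ on entering either ear of the $l$-th pair. On the last branch line they are ordered by $i_4$. In particular, strands arriving from different ribbons are not interleaved on the first branch line, and no braiding occurs there.

In the $l$-th pair, the first ear induces the trivial permutation and the second induces that of $\beta_l$. By Lemma 4.1 the factors $\tau^{\pm1}$ cancel, and the pair contributes $\beta_l$. Ribbon $0$ performs the partial closure. ∎

Let $B$ be a ball in the interior of a 3-manifold $M$. Consider disjoint oriented arcs outside $B$ with ends on $\partial B$. We call them *complete* if every link in $M$ is isotopic to one whose part outside $B$ consists of parallel, similarly oriented copies of these arcs.

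**Corollary 4.3.** *Suppose that $M$ is a handlebody of genus $\nu$, or has a Heegaard splitting of genus $\nu$. Then there is a complete system of $k=2\nu$ arcs, for any ball and any prescribed ends. If the ribbons $1,\dots,k$ of $\mathcal U_k$ follow a complete system for its box, with any numbers of full twists, then $\mathcal U_k$ carries every link in $M$.*

*Proof.* Take $B$ as the $0$-handle of the handlebody. Through each $1$-handle run two parallel arcs with opposite orientations. Every link can be pushed into the handlebody so that it crosses the $1$-handles parallel to their cores. Hence these arcs are complete. An isotopy of $\partial B$ moves their ends to the prescribed points.

Given a link, lay its strands outside the box on the ribbons, pushing any twisting into the box. Then apply Proposition 4.2 to the tangle in the box. ∎

### 4.3 An area-preserving model

Let $R_0,\dots,R_k$ be the parts of $D$ lying over disjoint closed intervals $I_0,\dots,I_k$ of the $q$-axis. We allow $k=0$ and $R_0=D$. Form the handlebody
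$$
Y=\big(D\times[0,1]\big)\cup\bigcup_{j=0}^k\big(R_j\times[1,2]\big),\qquad (z,2)\sim(z,0).
$$
Denote the last coordinate by $s$, and call a curve *forward* if $s$ increases along it.

Let $Y_0$ be the solid torus formed by $D\times[0,1]$ and the handle $R_0\times[1,2]$. Fix a forward simple closed curve $\ell\subset\partial Y_0\cap\partial Y$. Let $\widehat Y$ be $Y$ with a $2$-handle attached along $\ell$. We extend an isotopy of $D$ to $s\in[1,2]$ by $\phi_s=\phi_1$.

**Lemma 4.4.** *Let $\mathcal T$ be a template in the interior of $Y$ which meets the handles $1,\dots,k$ only in forward ribbons. There are an isotopy $\phi$ of $D$, a finite union $\Omega\subset D$ of disjoint rectangles, and $\eta>0$ with the following property.*

*Let $\psi_s:\Omega\to\mathbb R^2$, $0\le s\le2$, be a continuous family of $C^1$ maps with $\psi_0=\mathrm{id}$ and $\|\psi_s-\phi_s\|_{C^1(\Omega)}<\eta$. Then every link carried by $\mathcal T$ is isotopic in $\widehat Y$ to*
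$$
\{(\psi_s(z),s):z\in P,\ 0\le s\le2\}
$$
*for some finite set $P$ with $\psi_2(P)=P$.*

*Proof.* Step 1: braiding. We use Alexander's trick, as Franks and Williams [FW] did for templates in $S^3$. Make the branch lines short and the ribbons narrow, so that $\mathcal T$ becomes a framed graph. Move its vertices to $R_0\times\{0\}$, with the flow pointing forward. The finitely many pieces of edges which run backward lie in $Y_0$, every level of which meets $\ell$.

Cut such a piece into segments so short that each can be joined to $\ell$ by a band, made of arcs in the levels, which misses the rest of the graph. Push each segment along its band and across its own copy of the core of the $2$-handle. The new arc goes out along a level, forward along almost all of $\ell$, and back along a level. After a slight tilt it is forward.

Treat the backward pieces in turn. Then push all braiding and twisting into $D\times[0,1]$, so that the graph is constant in the handles.

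Step 2: the isotopy. Put a square of small side $a$ around each point where the graph meets the level $s=0$. At a vertex, align the branch line with the horizontal side. Fix $\lambda$ larger than the number of ribbons plus one.

Each strand in $D\times[0,1]$ joins two of the squares. Assign to it a vertical strip of width $a/\lambda$ in the first and a horizontal strip of height $a/\lambda$ in the second. The vertical strips in a square are disjoint and ordered like the exits. The horizontal strips are disjoint and stacked like the arriving ribbons.

Now move the vertical strips, keeping them disjoint. Near each square, separate them and apply $\operatorname{diag}(\lambda,\lambda^{-1})$ to each. Carry them rigidly along their strands, following the framings, and stack them on the horizontal strips. This is possible when $a$ is small. The motions are affine and area-preserving, so they are generated by quadratic Hamiltonians. Cutting these off near the moving strips gives an isotopy $\phi$ of $D$.

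The points whose $\phi_1$-orbits stay in the vertical strips form a compact hyperbolic set $X$. Collapsing its stable segments gives back the template, with extra branch lines across some ribbons. Two distinct periodic points never lie on one stable segment. So on a finite union of periodic orbits the collapse is realized by an isotopy, as in [BW2]. This proves the assertion for $\psi=\phi$.

Step 3: stability. Let $\Omega$ be a slight enlargement of the vertical strips. For $0\le u\le1$ put $\psi^u_s=(1-u)\phi_s+u\psi_s$. If $\eta$ is small, all these maps are injective on $\Omega$ and their trajectories lie in $Y$.

We use the structural stability of hyperbolic sets [KH, §18.2]. For each map $f$ which is $C^1$-close to $\phi_1$ on $\Omega$, there is an embedding $H_f:X\to\Omega$ with $H_f\circ\phi_1=f\circ H_f$. It depends continuously on $f$ and is the inclusion for $f=\phi_1$.

Given a finite invariant set $P\subset X$, the $\psi^u$-trajectories of $H_{\psi_2^u}(P)$ form a link in $Y$ for every $u$. These links give the required isotopy. ∎

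### 4.4 Placing the template on a surface

**Theorem 4.5.** *Every closed oriented surface $\Sigma$ has a smooth metric such that all metrics sufficiently $C^2$-close to it are universal.*

*Proof.* Step 1: the model. Let $\nu$ be the Heegaard genus of $UT\Sigma$ and put $k=2\nu$. Take $Y$ with $k+1$ handles, and let $\ell$ be the curve $z=z_0$, where $z_0\in\partial D\cap R_0$. Then $Y_0$ and the $2$-handle form a ball $B$. It is obtained from $D\times[0,1]$ by attaching a ball along a disc which misses the other handles.

Place $\mathcal U_k$ in $Y$, with box $D\times[0,1]$ and with ribbon $j$ running through handle $j$ for $1\le j\le k$. Lemma 4.4 provides $\phi$ and $\eta<1$.

Apply Proposition 2.2 to $\phi$ and $\eta/2$, with an odd $n\ge n_0$, with $I=\mathbb R$, and with a segment of length $T=2\pi n$ in the Euclidean plane. We obtain a lens inside a rectangle $[0,T]\times[-\varepsilon A,\varepsilon A]$, where $A$ does not depend on $\varepsilon$. Its metric is flat near the boundary.

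Step 2: the routes. Draw the curve $c$ of Lemma 3.2 in a disc of $\Sigma$. Choose a small rectangle $\Lambda\subset\Sigma$, with coordinates $(t,q)\in[0,T]\times[-A,A]$, which $c$ crosses just once, along a line $q=q_0$ with $q_0$ in the interior of $I_0$. Let $c_0$ be the rest of $c$.

Embed $D\times[0,1]$ over $\Lambda$ by the formula for $E_\varepsilon$. Embed handle $0$ as a tube around $\vec c_0$ with the vertical framing. Then $Y_0$ is a tubular neighborhood of $\vec c$, and $\ell$ makes $n$ clockwise turns around it. By Lemma 3.2, $\ell$ bounds a disc in the exterior of $Y_0$. So the embedding extends to $B$.

By Corollary 4.3, choose a complete system of arcs $a_1,\dots,a_k$ for $B$. We let $a_j$ run from $((q_j,0),1)$ to $((q_j,0),0)$, with $q_j$ in the interior of $I_j$. These arcs are also complete for the smaller ball $D\times[0,1]$.

The solid torus $UT\Lambda$ is a regular neighborhood of the union of $D\times[0,1]$ with an arc of a fiber. By general position we can therefore push the $a_j$ out of it, and make them lifts near their ends. Lemma 3.1 then isotopes them to lifts $\vec c_1,\dots,\vec c_k$ of arcs outside $\Lambda$. We extend these isotopies to ambient ones, which carry the $2$-handle along.

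Embed handle $j$ as a tube around $\vec c_j$ with the vertical framing. We have obtained an embedding $\widehat Y\subset UT\Sigma$ in which, by Corollary 4.3, $\mathcal U_k$ carries every link.

Step 3: the metric. A regular neighborhood of $\Lambda\cup c_0\cup\dots\cup c_k$ is a union of rectangles. These are $\Lambda$, one rectangle for each double point, and one for each remaining piece of an arc.

Give $\Lambda$ the metric of the lens. Make the other rectangles Euclidean, of such sizes that each $c_j$ runs along an isometrically immersed flat strip and the strips cross at right angles. The strip of $c_j$ is attached to both ends of $\Lambda$ along a slight enlargement of $\varepsilon I_j$. It returns without a flip because $\Sigma$ is oriented. We scale all these rectangles with $\varepsilon$, so that the strip has length $\varepsilon L_j$ with $L_j$ fixed. Extend the metric from a slightly smaller neighborhood to all of $\Sigma$.

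Over the strips use the coordinates $x=\varepsilon q$, $y=\varepsilon p$. The sets $\{(q,p)\in R_j\}$ are disjoint embedded tubes, since at a crossing their directions are nearly perpendicular. Together with $E_\varepsilon$ they give an embedding of $Y$ isotopic to that of Step 2.

In the lens, the geodesic flow is within $\eta/2$ of $\phi$. Along the strip of $c_j$ it acts by
$$
(q,p)\mapsto\Big(q+(s-1)\frac{\varepsilon L_jp}{\sqrt{1-\varepsilon^2p^2}},\ p\Big),\qquad 1\le s\le2,
$$
which tends to the identity in $C^1$ as $\varepsilon\to0$. For small $\varepsilon$, Lemma 4.4 therefore shows that the metric is universal.

Finally, fix $\varepsilon$ and the embedding of $Y$. A $C^2$-small change of metric changes the geodesic vector field by a $C^1$-small amount. So the hypothesis of Lemma 4.4 continues to hold. ∎

**Remark.** The same proof applies to a closed oriented orbifold with cone points. One pushes the arcs $a_j$ off the singular fibers before using Lemma 3.1.

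### 4.5 Placing the template on a pinched sphere

**Theorem 4.6.** *For every $0<\delta<1/4$ there is a smooth metric on $S^2$, arbitrarily $C^1$-close to the round metric, such that all metrics sufficiently $C^2$-close to it are $\delta$-pinched and universal.*

*Proof.* Take $k=0$ and $R_0=D$ in §4.3, so that $Y$ is a solid torus. Let $\ell$ go twice along $Y$ while making one counterclockwise turn. By Corollary 4.3 there is an embedding of $\mathcal U_2$ in $Y$ which carries every link in $Y$. Lemma 4.4 provides $\phi$ and $\eta$ for it.

Choose $I=(\alpha,\beta)$ with $0<\alpha<1/4$, $\beta>1$ and $\alpha/\beta>\delta$. Decrease $\eta$ so that
$$
[(1-\eta)^3,(1+\eta)^3]\subset I.
$$
Let $n_0$ be given by Proposition 2.2. Take the metric of Lemma 3.3 and its geodesic $\gamma$ for a large odd $n\ge n_0$. Since $|\omega-1|<\eta$, the proposition applies to $\gamma$. It gives a metric $g_\varepsilon$ with curvature in $I$, which is therefore $\delta$-pinched. Both changes of the metric can be taken arbitrarily small in $C^1$.

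The map $E_\varepsilon$ identifies $Y$, with the interval $1\le s\le2$ collapsed, with a tubular neighborhood of $\vec\gamma$. By Lemma 3.3 the exterior is a solid torus. Its meridian goes twice along $\vec\gamma$ with $2n-1$ clockwise turns, while in two circuits the coordinates of $E_\varepsilon$ make $2n$ clockwise turns. In these coordinates the meridian is therefore $\ell$, and the embedding extends to $\widehat Y$.

Every link in $UTS^2$ can be pushed off the core of the exterior and into $Y$, where it is carried by $\mathcal U_2$. Apply Lemma 4.4, with $\psi_s=\psi_1$ for $s\ge1$. It shows that the link is isotopic to a union of periodic orbits for $g_\varepsilon$. As before, the hypothesis of that lemma and the condition on the curvature are $C^2$-open. ∎

**Corollary 4.7.** *For every $0<\delta<1/4$ there is a real analytic $\delta$-pinched convex surface in $\mathbb R^3$ whose geodesic flow contains every link in $\mathbb RP^3$. The lift of this flow to $S^3$ contains every link in $S^3$.*

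*Proof.* Analytic metrics are $C^2$-dense, so the metric in Theorem 4.6 can be taken analytic. By the solution of the Weyl problem [N], an analytic metric of positive curvature on $S^2$ is induced by an analytic convex embedding in $\mathbb R^3$. For the last statement, place the given link in a ball of $S^3$ which projects injectively to $\mathbb RP^3$, and lift the isotopy. ∎
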